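\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\RF}{\mathbf F}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
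\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cohomology of the periplectic Lie superalgebra]
{Cohomology of the periplectic Lie superalgebra $\pe_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the cohomology groups of the periplectic Lie superalgebra $\pe_n$ with coefficients in the finite dimensional irreducible modules, in all degrees, in terms of explicit complexes of permutations. We do the same for the extension groups from thin Kac modules to irreducible modules, and between any two irreducible modules. These results follow from a full embedding of the derived category of $\pe_n$-modules in that of a two-coloured odd nilCoxeter algebra, under which an irreducible module becomes the span of the linear extensions of its cup diagram. The embedding is constructed by integrating over the Schubert cells of the real flag manifold.
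\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the cohomology of the periplectic Lie superalgebra $\g=\pe_n$, whose derived algebra $\spe_n$ is the Lie superalgebra $P(n-1)$ of Kac's list. The problem of computing the cohomology of a simple Lie superalgebra with irreducible coefficients goes back to Kac \cite{K}. Trivial coefficients were treated by Fuks and Leites \cite{FL}. For $\mathfrak{sl}_{m|n}$ and $\mathfrak{osp}_{2|2n}$, Su and Zhang \cite{SZ1} found the first and second cohomology groups of all finite dimensional irreducible modules by analysing Kac modules.

For $\mathfrak{gl}_{m|n}$, the relative cohomology and the extension groups of all degrees are governed by the Kazhdan--Lusztig polynomials of Serganova and Brundan \cite{Se,Br}. Su and Zhang \cite{SZ2} wrote these polynomials as sums over certain sets of permutations. Characters determine cohomology in that theory because of a parity vanishing theorem.

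The periplectic superalgebra also has a three step grading and Kac modules, but parity vanishing fails for it (Example \ref{ex6}). Its decomposition numbers were found in \cite{B+}, character formulae in \cite{HK}, and the effect of the Duflo--Serganova functor in \cite{ES}. Boe and Kujawa \cite{BK} determined the complexity of the thick Kac modules. Nehme \cite{N} described the category $\F_n$ of finite dimensional integrable modules by a diagram algebra, computed $\Ext^1$ between irreducible modules, and showed that $\F_n$ has no Koszul grading for $n\ge2$. We are not aware of an earlier determination of the higher cohomology or extension groups of general irreducible modules.

Let us describe the results. The thin Kac modules $K_\la$ and their irreducible quotients $L_\la$ are labelled by sequences of integers $\la_1>\dots>\la_n$. The cup diagram with left ends $\la_i$ partially orders $\{1,\dots,n\}$ by nesting. Let $M_\la(\nu)$ be the vector space whose basis consists of the permutations $w$ such that
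\[
w(i)<w(j)\ \text{ if cup $i$ is nested in cup $j$},\qquad
\la_i-\nu_{w(i)}\in2\Z_{\ge0}\ \text{ for all } i.
\]
It is a chain complex, graded by length. The boundary of $w$ is a signed sum of the permutations $w\cdot(i\,j)$ which are covered by $w$ in the Bruhat order and for which $\la_i\equiv\la_j \pmod 2$.

One main result is Theorem \ref{thm-simple}. It states that
\[
\Ext^i_{\F_n}(K_\nu,L_\la)\cong H_{(|\la|-|\nu|)/2-i}\big(M_\la(\nu)\big),
\qquad
\Ext^i_{\F_n}(L_\la,L_\nu)\cong\Ext^i_{\A_n}(M_\la,M_\nu)
\]
for all $i,\la,\nu$. Here $|\la|=\sum\la_i$, and $\A_n$ is a differential graded (dg) algebra of permutations over which the complexes $M_\la(\nu)$ form a module $M_\la$. The first formula is the periplectic counterpart of the formula of \cite{SZ2}. The second respects Yoneda products, and in each degree its right side is computed by a finite integral complex (Corollary \ref{cor-bar}).

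Another main result is Theorem \ref{thm-coh}. It identifies the relative cohomology $H^*(\g,\g_0;L_\la)$ with the cohomology of a small explicit complex $\CC_\la$ assembled from the $M_\la(\nu)$. The ordinary cohomology of $\pe_n$ and $\spe_n$ is obtained from $\CC_\la$ in Corollary \ref{cor-CE}, directly in degrees at most three and through a further derived tensor product in general. We stress that our answers are homology groups of combinatorial complexes. We do not have closed formulae for their dimensions.

The proofs rest on the observation that $\pe_n$ contains the Cartan calculus of $SO(n)$. The identity matrix in $\g_1$ plays the role of the exterior derivative, and $\g_{-1}$ that of the contractions. Cellular chains on $SO(n)$ therefore act on every module by integration. The general principle of integrating the Cartan relations appears in \cite{AA}, and the boundary operator on real Schubert cells was computed in \cite{Ko}. The algebra $\A_n$ is a relative of the dg nilCoxeter and strands algebras of \cite{Kh,LOT} and of the odd algebras of \cite{EKL,EQ}. The one deep fact about irreducible $\pe_n$-modules that we use is the theorem of Entova-Aizenbud and Serganova recalled as Theorem \ref{thm-ES}.

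The paper is arranged as follows. Section \ref{sec-prel} collects facts on Kac modules and proves a reduction of the rank. Section \ref{sec-alg} defines $\A_n$ and its modules. Section \ref{sec-Kac} constructs the embedding and treats the Kac modules, and Section \ref{sec-irr} treats the irreducible modules. The cohomology groups are computed in Section \ref{sec-coh}. The combinatorics of cup diagrams and two examples are in Appendix \ref{app}.

\section{Preliminaries on the periplectic superalgebra}\label{sec-prel}

\subsection{The periplectic superalgebra}
We work over $\C$. The Lie superalgebra $\g=\pe_n$ consists of the matrices
$\left(\begin{smallmatrix}A&B\\ C&-A^t\end{smallmatrix}\right)$ in $\mathfrak{gl}_{n|n}$ with $B$ symmetric and $C$ skew symmetric. The blocks $C,A,B$ give the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0=\mathfrak{gl}_n$ and $[B,C]=BC$. We use the matrix units $E_{ij}\in\g_0$ and the root vectors
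\[
B_{ii}=E_{ii},\quad B_{ij}=E_{ij}+E_{ji}\ \text{ in }\g_1,\qquad
C_{ij}=E_{ij}-E_{ji}\ \text{ in }\g_{-1}\qquad(i\ne j).
\]
The weight of $B_{ij}$ is $\ep_i+\ep_j$, and that of $C_{ij}$ is $-\ep_i-\ep_j$. Let $\h$ be the diagonal subalgebra, and let $\n$ be the sum of $\g_1$ and the strictly upper triangular part of $\g_0$. We embed $\pe_k$ in $\pe_n$ using the first $k$ indices. A prime refers to $\g'=\pe_{n-1}$.

Let $\F_n$ be the category of finite dimensional $U(\g)$-modules which are rational $GL_n$-modules. The identity matrix of $\g_0$ grades every such module, with odd elements acting in degrees $\pm2$. The corresponding category of supermodules is thus the sum of two copies of $\F_n$, and we ignore parity. Unless stated otherwise, $\Ext$ is taken in $\F_n$, so that $H^i(\g,\g_0;M)=\Ext^i(\C,M)$.

Let $\Lambda_n$ be the set of strictly decreasing sequences in $\Z^n$, ordered coordinatewise, and let $\rho=(0,-1,\dots,1-n)$. For $\la\in\Lambda_n$, let $V_\la$ be the irreducible $\g_0$-module with highest weight $\la-\rho$, and $v_\la$ a highest weight vector. The (thin) Kac module is
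\[
K_\la=\Ind_{\g_0+\g_1}^{\g}V_\la=\Lambda(\g_{-1})\otimes V_\la .
\]
Its irreducible quotient is $L_\la$, and $L_\rho=\C$. We write $\la^{(i)}\in\Lambda_{n-1}$ for $\la$ with $\la_i$ deleted. Inductions on $n$ start from the category $\F_0$ of vector spaces.

We use the following standard facts. Every $\g_0$-constituent $V_\ka$ of $K_\la$ has $\ka\le\la$. All coordinates of all weights of $K_\la$ are at least $\la_n$. The module $K_\la$ is coinduced from the $(\g_0+\g_1)$-module $\Lambda^{\rm top}(\g_{-1})\otimes V_\la$, which has a weight with a coordinate equal to $\la_n$. Finally, Shapiro's lemma and Kostant's theorem \cite{Kos} give
\begin{equation}\label{eq-kostant}
\Ext^i(K_\nu,M)=\Hom_{\g_0}\big(V_\nu,H^i(\g_1,M)\big)=H^i(\n,M)_{\nu-\rho}.
\end{equation}
These groups vanish if every $\g_0$-constituent $V_\ka$ of $M$ has $|\ka|<|\nu|$.

\subsection{Kac flags}
We call a module \emph{flagged} if it is free over $\Lambda(\g_{-1})$. Injective modules are flagged. Direct summands of flagged modules, and their restrictions to $\pe_k$, are flagged too.

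For a flagged $M$, let $M_{\ge s}$ be the submodule generated by the $\g_0$-constituents $V_\ka$ with $|\ka|\ge s$. The constituents with the largest $|\ka|$ are killed by $\g_1$ and are part of a free basis. By descending induction on $s$,
\begin{equation}\label{eq-flag}
M_{\ge s}/M_{\ge s+1}\cong\bigoplus_{|\ka|=s}K_\ka\otimes\Hom_{\g_0}(V_\ka,M/\g_{-1}M),
\end{equation}
naturally in $M$. So the flagged modules are those filtered by Kac modules.

For $a\in\Z$, let $M^{[a]}$ be the largest submodule of $M$ whose weights have all coordinates at least $a$.

\begin{lemma}\label{lem-trunc}
{\rm(1)} The functor $M\mapsto M^{[a]}$ preserves flagged modules and is exact on them. It sends $K_\la$ to itself if $\la_n\ge a$, and to zero otherwise.

{\rm(2)} If $N=N^{[a]}$ and $M$ is flagged, then $\Ext^*(N,M^{[a]})=\Ext^*(N,M)$.

{\rm(3)} A module $N=N^{[a]}$ has a functorial right resolution by flagged modules $J$ with $J=J^{[a]}$.
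\end{lemma}

\begin{proof}
Let $N=N^{[a]}$ and $\la_n<a$. Then $\Ext^i(N,K_\la)$ is a subquotient of
$\Hom_{\g_0}(S^i\g_1\otimes N,\Lambda^{\rm top}(\g_{-1})\otimes V_\la)$, which is zero for reasons of weight. Hence a Kac flag of $M$ can be reordered so that the factors with $\la_n\ge a$ form a submodule, and this submodule is $M^{[a]}$. This gives (2). It also gives (1), since the functor is left exact and $\dim M^{[a]}$ is additive on flagged modules. For (3), iterate the embedding $N\to\Coind_{\g_0+\g_1}^{\g}N$.
\end{proof}

\subsection{Reduction of the rank}
We allow complexes to be graded by $\frac12\Z$. We normalize the differential $\partial$ of a complex of modules so that it anticommutes with $\g_{\pm1}$.

Let $N$ be such a complex and $a\in\Z$. We define a complex $D^aN$ of $\g'$-modules, depending only on $a$ modulo $2$. It is the sum of the eigenspaces of $E_{nn}$ with eigenvalues $e\equiv a+n-1\pmod 2$. The $e$-eigenspace of $N^j$ is placed in degree $j+(e-n+1)/2$, and the differential is $\partial+B_{nn}$.

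\begin{proposition}\label{prop-red}
Let $\nu=(\nu',a)\in\Lambda_n$, and let $N$ be a bounded complex with $N=N^{[a]}$. There is an isomorphism, natural in $N$,
\[
\Ext^i_{\F_n}(K_\nu,N)\cong\Ext^{i+a/2}_{\F_{n-1}}(K_{\nu'},D^aN).
\]
\end{proposition}

\begin{proof}
For $b\le a$ with $b\equiv a\pmod 2$, let the subscript $b$ denote the weight $(\nu',b)-\rho$. By \eqref{eq-kostant} the left side is $H^i(\n,N)_a$. For $0\le j<n$ put
\[
\n_j=\n'+\langle E_{in}:i<n\rangle+\langle B_{in}:i\le j\rangle+\langle C_{in}:j<i<n\rangle .
\]
This is the span of the roots which are positive on a suitable real diagonal matrix, so it is a subalgebra. We have $\n=\n_{n-1}+\C B_{nn}$. The linear form $\beta$ dual to $B_{nn}$ is a cocycle, and there is an exact sequence of complexes
\begin{equation}\label{eq-beta}
0\to C^{*-1}(\n,N)_{b+2}\xrightarrow{\ \beta\ }C^*(\n,N)_b\to C^*(\n_{n-1},N)_b\to0 .
\end{equation}

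We claim that the last term is acyclic for $b\le a-2$. We use odd reflections. Put $\mathfrak p_j=\h+\n_j+\n_{j-1}$. Since $[B_{jn},C_{jn}]=E_{nn}-E_{jj}$, for any weight $\eta$ with $\eta_j\ne\eta_n$ we have an isomorphism of two dimensional modules
\[
\Ind_{\h+\n_j}^{\mathfrak p_j}\C_\eta\cong\Ind_{\h+\n_{j-1}}^{\mathfrak p_j}\C_{\eta-\ep_j-\ep_n}.
\]
By Shapiro's lemma, $H^*(\n_j,N)_\eta\cong H^*(\n_{j-1},N)_{\eta-\ep_j-\ep_n}$. Apply this for $j=n-1,\dots,1$, starting from $(\nu',b)-\rho$. At step $j$ we have $\eta_j-\eta_n=\nu_j-b-1>0$, and at the end $\eta_n=b<a$. But all eigenvalues of $E_{nn}$ on $C^*(\n_0,N)$ are at least $a$. This proves the claim. Hence $H^i(\n,N)_a\cong H^{i+(a-b)/2}(\n,N)_b$ for all $b$.

Now take $b$ very negative and restrict cochains to $\mathfrak s=\n'\oplus\C B_{nn}$. The complex $C^*(\mathfrak s,N)_b=C^*(\n',N\otimes\C[\beta])_b$ is $C^*(\n',D^aN)_{\nu'-\rho'}$ with its degrees lowered by $b/2$. It remains to show that the kernel of restriction is acyclic.

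The Hochschild--Serre filtration of the kernel has subquotients $C^*(\mathfrak s,\Lambda^j\mathfrak q^*\otimes N)_b$ with $j\ge1$, where $\mathfrak q=\n/\mathfrak s$ and $\Lambda^j$ is the super exterior power. Each factor $\mathfrak q^*$ lowers the sum of the first $n-1$ coordinates of the weight, so $j$ is bounded independently of $b$. The space $\mathfrak q$ has the basis $E_{in},B_{in}$ $(i<n)$, and $[E_{in},B_{nn}]=B_{in}$. So $\mathfrak q$ is free over $\Lambda(B_{nn})$, and hence so is every term $Y$ of $\Lambda^j\mathfrak q^*\otimes N$. Consequently $(Y\otimes\C[\beta],B_{nn}\beta)$ is acyclic in all sufficiently negative $E_{nn}$-weights. Filtering by the degrees in $N$ and in the cochains of $\n'$ completes the proof.
\end{proof}

For a module $M$, the $\g'$-module $H^*(D^0M)\oplus H^*(D^1M)$ is the Duflo--Serganova reduction $\ker B_{nn}/\operatorname{im}B_{nn}$. Cup diagrams are defined in Appendix \ref{app}.

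\begin{theorem}[{\cite[Theorem 1]{ES}}]\label{thm-ES}
The length of $H^*(D^0L_\la)\oplus H^*(D^1L_\la)$ equals the number of maximal cups in the cup diagram of $\la$.
\end{theorem}

In \cite{ES}, irreducible modules are labelled using the opposite Borel subalgebra. The cap diagram attached there to $L_\la^*$ has its black balls at the points $-\la_i$, so it is the mirror image of our diagram of $\la$. The reduction commutes with duality, which gives the statement above.

\section{A differential graded algebra of permutations}\label{sec-alg}

\subsection{The algebra}
The odd nilCoxeter algebra \cite{EKL} has generators $\psi_1,\dots,\psi_{n-1}$ and relations
\begin{equation}\label{eq-rel}
\psi_k^2=0,\quad \psi_k\psi_l=-\psi_l\psi_k\ \ (|k-l|>1),\quad
\psi_k\psi_{k+1}\psi_k=\psi_{k+1}\psi_k\psi_{k+1}.
\end{equation}
Non-reduced words vanish, and the reduced words for a permutation $w$ agree up to sign. Fixing one for each $w$ gives a basis $\psi_w$. We picture $\psi_w$ as $n$ strands, the $i$-th of which runs from place $i$ to place $w(i)$.

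\begin{definition}\label{def-A}
For $\nu,\la\in\Lambda_n$, let $\A(\nu,\la)$ be the span of the $\psi_w$ such that $\la_i-\nu_{w(i)}\in2\Z_{\ge0}$ for all $i$. Here $\psi_w$ has degree $-\ell(w)$, and its $i$-th strand has \emph{colour} $\la_i$ modulo $2$. Put
\[
d(\psi_{k_r}\cdots\psi_{k_1})=\sum_s(-1)^{r-s}\,\psi_{k_r}\cdots\widehat{\psi}_{k_s}\cdots\psi_{k_1},
\]
where the sum is over the crossings of two strands of the same colour.
\end{definition}

This formula respects \eqref{eq-rel}. For instance, both sides of the braid relation for $k=1$ are sent to $e_{23}\psi_2\psi_1+e_{12}\psi_1\psi_2$, where $e_{ij}$ is $1$ if strands $i$ and $j$ have the same colour, and $0$ otherwise. Clearly $d^2=0$. The permutations in $d\psi_w$ are the $w\cdot(i\,j)$ of length $\ell(w)-1$ with $\la_i\equiv\la_j$. They belong to $\A(\nu,\la)$, since for $i<j$ we have $\nu_{w(i)}<\nu_{w(j)}\le\la_j<\la_i$.

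Multiplication makes these complexes into a dg category $\A_n$, that is, a dg algebra with idempotents indexed by $\Lambda_n$. A dg module $X$ consists of complexes $X(\nu)$ with an associative action $\A(\nu,\la)\otimes X(\la)\to X(\nu)$. The derived category of dg modules is $D(\A_n)$.

\subsection{The modules $P_\la$ and $M_\la$}
Let $P_\la=\A(-,\la)$ be the projective module, shifted so that $\psi_w$ has degree $|\la|/2-\ell(w)$. Thus
\[
\Hom_{D(\A_n)}(P_\la,X[i])=H^{i+|\la|/2}X(\la).
\]
Write $i\prec j$ if the cup of $\la_i$ is nested in the cup of $\la_j$. We call $w$ a \emph{linear extension} if $i\prec j$ implies $w(i)<w(j)$. By Lemma \ref{lem-comb}(1), the $\psi_w$ with $w$ not a linear extension span a dg submodule of $P_\la$. We define $M_\la$ to be the quotient. Lemma \ref{lem-comb}(2) says that
\begin{equation}\label{eq-pos}
M_\la(\nu)\ \text{ lies in degrees }>|\nu|/2\quad\text{ if }\nu\ne\la .
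\end{equation}

For a dg $\A_n$-module $X$ we define a dg $\A_{n-1}$-module by
\[
(D^aX)(\nu')=\varinjlim X(\nu',b),\qquad b\to-\infty,\quad b\equiv a\ (\mathrm{mod}\ 2),
\]
where the transition maps are given by the identity permutation. The functor $D^a$ is exact. For $X=P_\la$ or $M_\la$, the limit is attained as soon as $b\le\la_n$, while $X(\nu',b)=0$ for $b>\la_n$.

A permutation with $w(i)=n$ factors uniquely as an element of $S_{n-1}$ times $s_{n-1}\cdots s_i$. So $D^aP_\la$ is freely generated by the elements $\gamma_i=\psi_{n-1}\cdots\psi_i$ with $\la_i\equiv a$. The $\gamma_j$ with $j\ge i$ generate a dg submodule. This filtration of $D^aP_\la$, and its image in $D^aM_\la$, have the subquotients
\begin{equation}\label{eq-filt}
P_{\la^{(i)}}[-t_i]\quad(\la_i\equiv a),\qquad
M_{\la^{(i)}}[-t_i]\quad(\la_i\equiv a,\ i\text{ maximal}),
\end{equation}
respectively, where $t_i=\la_i/2-n+i$.

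\section{Extension groups of Kac modules}\label{sec-Kac}

\subsection{Integration over Schubert cells}
Let $M$ be a complex in $\F_n$. A vector of weight $\eta$ in $M^j$ is given the \emph{degree} $j+|\eta+\rho|/2$ and the \emph{colour} $\eta+\rho\in(\Z/2)^n$. Put $X_k=E_{k,k+1}-E_{k+1,k}\in\g_0$, and define operators on $M$ by
\begin{equation}\label{eq-psi}
d=\partial+\sum_iB_{ii},\qquad
\psi_k=-\frac12\int_0^\pi\exp(\theta X_k)\,C_{k,k+1}\,d\theta .
\end{equation}
Then $d$ has degree $1$, preserves colours and satisfies $d^2=0$. The operator $\psi_k$ has degree $-1$.

\begin{lemma}\label{lem-psi}
The operators $\psi_k$ satisfy \eqref{eq-rel}, and $\psi_k$ interchanges the entries $k$ and $k+1$ of the colour. The operator $d\psi_k+\psi_kd$ is $1$ where these two entries agree, and $0$ where they differ.
\end{lemma}

\begin{proof}
The first two relations hold because $C_{k,k+1}$ commutes with $X_k$ and the elements of $\g_{-1}$ anticommute.

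Let $\tau_k\in GL_n$ change the sign of the $k$-th basis vector. Then $\exp(\pi X_k)=\tau_k\tau_{k+1}$, and conjugation by $\tau_k$ negates both $X_k$ and $C_{k,k+1}$. Substituting $\pi-\theta$ for $\theta$ gives $\tau_k\psi_k=-\psi_k\tau_{k+1}$ and $\tau_{k+1}\psi_k=-\psi_k\tau_k$. The other $\tau_j$ commute with $\psi_k$. Since $\rho_k-\rho_{k+1}=1$, this is the assertion on colours.

The operator $d$ commutes with $SO(n)$, and its anticommutator with $C_{k,k+1}$ is $X_k$. Hence $d\psi_k+\psi_kd=\frac12(1-\tau_k\tau_{k+1})$, which is the last assertion.

For the braid relation we may work in $SO(3)$. For a skew matrix $\xi$, let $C(\xi)$ be the same matrix in $\g_{-1}$. Consider the $\End(M)$-valued $3$-form on $SO(3)$ whose value on the tangent vectors $g\xi_1,g\xi_2,g\xi_3$ at $g$ is $-\frac18\,g\,C(\xi_1)C(\xi_2)C(\xi_3)$. The operators $\psi_1\psi_2\psi_1$ and $\psi_2\psi_1\psi_2$ are the integrals of its pullbacks to $(0,\pi)^3$ under
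\[
e^{\theta_1X_1}e^{\theta_2X_2}e^{\theta_3X_1}\qquad\text{and}\qquad
e^{\theta_1X_2}e^{\theta_2X_1}e^{\theta_3X_2}.
\]
By the uniqueness of Euler angles, both maps are diffeomorphisms onto $\{g:g_{13}>0,\ g_{31}>0\}$. At the centre of the cube, their left translated coordinate frames are $(X_2,-Y,X_1)$ and $(X_1,Y,X_2)$, where $Y=E_{13}-E_{31}$. These have the same orientation, so the two integrals agree.
\end{proof}

Let $M^{k,a}$ be the largest $\pe_k$-submodule of $M$ whose weights have their first $k$ coordinates at least $a$. It is stable under $\h$ and $d$, and $M^{k+1,a}\subset M^{k,a}$. For $\nu\in\Lambda_n$ we put
\[
F_\nu(M)=\Big\{m\in\bigcap_{k=1}^nM^{k,\nu_k}:\ m\text{ has colour }\nu\Big\}.
\]

\begin{lemma}
The operators \eqref{eq-psi} make $F(M):\nu\mapsto F_\nu(M)$ a dg $\A_n$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-psi}, we need only check that $\psi_w\in\A(\nu,\la)$ maps $F_\la(M)$ into every $M^{k,\nu_k}$. For any $\alpha\in\Z^n$ put $G_\alpha=\bigcap_jM^{j,\min(\alpha_1,\dots,\alpha_j)}$.

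We claim that $\psi_kG_\alpha\subset G_{s_k\alpha}$ if $\alpha_k>\alpha_{k+1}$. The operator $\psi_k$ preserves $M^{j,a}$ for $j>k$, because it is built from $\pe_j$. It does so for $j<k$, because it supercommutes with $\pe_j$. For these $j$ the minimum is unchanged. For $j=k$ the new minimum is $\min(\alpha_1,\dots,\alpha_{k+1})$, so the condition follows from the one for $k+1$.

Applying the claim along a reduced word gives $\psi_wG_\la\subset G_{w\la}\subset G_\nu$.
\end{proof}

\subsection{Technical lemmas}
Directly from the definitions we have
\begin{equation}\label{eq-rec}
F_{(\nu',a)}(M)=F_{\nu'}\big(D^aM^{[a]}\big),
\end{equation}
compatibly with the degrees, with $d$, and with $\psi_1,\dots,\psi_{n-2}$.

\begin{lemma}\label{lem-F}
{\rm(1)} The functor $F_\nu$ is exact on flagged modules.

{\rm(2)} We have $F_\nu(K_\la)=0$ unless $\nu\le\la$, and $F_\la(K_\la)=\C v_\la$.

{\rm(3)} If $M$ is a bounded below complex of flagged modules, then naturally
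$H^{i+|\nu|/2}F_\nu(M)\cong\Ext^i(K_\nu,M)$.
\end{lemma}

\begin{proof}
We use \eqref{eq-rec} and induction on $n$. Part (1) follows from Lemma \ref{lem-trunc}(1).

For bounded complexes, (3) follows from Lemma \ref{lem-trunc}(2) and Proposition \ref{prop-red}. It extends to bounded below complexes, because for a single module $M$ the degrees of $F_\nu(M)$ have a lower bound depending only on $\nu$.

For (2), let $\mathfrak u$ be the span of the $C_{jn}$. Then $K_\la/\g'_{-1}K_\la=\Lambda(\mathfrak u)\otimes V_\la$. By the branching rule, its $\g_0'$-constituents $V_\ka$ satisfy $\ka\le\la^{(n)}$, and $V_{\la^{(n)}}$ occurs once. Together with \eqref{eq-flag} and Lemma \ref{lem-trunc}(1), this gives the vanishing and $\dim F_\la(K_\la)=1$. Finally $v_\la\in F_\la(K_\la)$, since $v_\la$ generates a quotient of $K_{(\la_1,\dots,\la_k)}$ under $\pe_k$.
\end{proof}

\begin{lemma}\label{lem-free}
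The map $P_\la\to F(K_\la)$, $\psi_w\mapsto\psi_wv_\la$, is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $\nu=(\nu',a)$. If $a>\la_n$, both sides vanish at $\nu$. If $a\le\la_n$, the map at $\nu$ is the value at $\nu'$ of a map
\[
\phi:D^aP_\la\to F(N),\qquad N=D^aK_\la .
\]

Modulo $\g'_{-1}K_\la$, the operator $B_{nn}$ acts on $\Lambda(\mathfrak u)\otimes V_\la$ by the Koszul differential, since $[B_{nn},C_{jn}]=-E_{nj}$ and $[E_{nj},\mathfrak u]\subset\g'_{-1}$. This is the homology complex of the abelian Lie algebra $\langle E_{nj}:j<n\rangle$ with coefficients in $V_\la$. By Kostant's theorem, its homology is $\bigoplus_iV_{\la^{(i)}}$. The $i$-th summand has the highest weight vector
\[
z_i=C_{in}C_{i+1,n}\cdots C_{n-1,n}\otimes u_i,
\]
where $u_i\in V_\la$ is an extremal vector of weight $s_{n-1}\cdots s_i(\la-\rho)$, and $z_i$ spans a whole weight space of Kostant's complex. It lies in $N$ exactly when $\la_i\equiv a$.

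Filter $N$ by the $\g'$-subcomplexes $N_{\ge s}$. By \eqref{eq-flag} and Lemma \ref{lem-F}(1), the associated graded module of $F(N)$ is
\[
\bigoplus_\ka F(K_\ka)\otimes Y_\ka,\qquad Y_\ka=\Hom_{\g_0'}(V_\ka,N/\g'_{-1}N).
\]
The complex $Y_\ka$ has one dimensional cohomology if $\ka=\la^{(i)}$ with $\la_i\equiv a$, and is acyclic otherwise.

The vector $\gamma_iv_\la$ lies in $F_{\la^{(i)}}(N)$. By Lemma \ref{lem-F}(2), it lies in $N_{\ge|\la^{(i)}|}$, and its leading term has the form $v_{\la^{(i)}}\otimes y_i$. Since $|\la^{(i)}|$ increases strictly with $i$, the map $\phi$ is filtered for the filtration \eqref{eq-filt}, and $y_i$ is a cycle. By the inductive hypothesis it suffices to show that $y_i$ is not a boundary. For this it is enough that $z_i$ has a non-zero coefficient in $\gamma_iv_\la$ modulo $\g'_{-1}K_\la$.

Put $g=e^{\theta_{n-1}X_{n-1}}\cdots e^{\theta_iX_i}$ and $\xi_j=(\partial g/\partial\theta_j)g^{-1}$. Up to a non-zero constant,
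\[
\gamma_iv_\la=\int_{(0,\pi)^{n-i}}C(\xi_{n-1})\cdots C(\xi_i)\,gv_\la\,d\theta .
\]
Modulo $\g'_{-1}$ we have $C(\xi_j)=\pm\sin\theta_{j+1}\cdots\sin\theta_{n-1}\,C_{jn}$. The element $g$ lies in the Bruhat cell of $s_{n-1}\cdots s_i$, so the coefficient of $u_i$ in $gv_\la$ is never zero. This coefficient is real when $v_\la$ and $u_i$ are taken in a real form of $V_\la$. The coefficient of $z_i$ is therefore the integral of a real, continuous and nowhere vanishing function over a cube, and is non-zero.
\end{proof}

\subsection{Main result on Kac modules}
For $M\in D^b(\F_n)$, put $\RF(M)=F(J)$, where $J$ is an injective resolution of $M$. By Lemma \ref{lem-F}(3), any right resolution by flagged modules may be used instead, and
\begin{equation}\label{eq-corep}
H^{i+|\nu|/2}\big(\RF(M)(\nu)\big)\cong\Ext^i(K_\nu,M).
\end{equation}

We also need left resolutions. For a module $M$, the surjection $\Ind_{\g_0+\g_1}^\g M\to M$ is bijective on the constituents $V_\ka$ with the largest $|\ka|$. Iterating gives a resolution $\cdots\to R_1\to R_0\to M$ by flagged modules, in which the largest value of $|\ka|$ decreases at every step. By \eqref{eq-kostant}, for fixed $\nu$ the groups $\Ext^*(K_\nu,-)$ vanish on all sufficiently high syzygies. Writing $R_{\le j}=[R_j\to\dots\to R_0]$, we obtain
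\begin{equation}\label{eq-hocolim}
\RF(M)\cong\operatorname*{hocolim}_j\ \RF(R_{\le j}).
\end{equation}

\begin{theorem}\label{thm-ff}
The functor $\RF:D^b(\F_n)\to D(\A_n)$ is fully faithful, and $\RF(K_\la)\cong P_\la$.
\end{theorem}

\begin{proof}
The second assertion is Lemma \ref{lem-free}. It identifies the map
\[
\Hom(K_\nu,N)\to\Hom(\RF K_\nu,\RF N)=H^{|\nu|/2}\big(\RF(N)(\nu)\big),\qquad N\in D^b(\F_n),
\]
with $f\mapsto\RF(f)v_\nu$. By Yoneda's lemma, the natural isomorphism \eqref{eq-corep} has the form $f\mapsto\RF(f)v$ for some $v\in F_\nu(K_\nu)=\C v_\nu$. So the displayed map is bijective. The same then holds with $K_\nu$ replaced by any bounded complex of flagged modules.

For an arbitrary module $M$, the groups $\Hom(R_{\le j},N[i])$ equal $\Ext^i(M,N)$ for large $j$. Now \eqref{eq-hocolim} and the Milnor exact sequence give $\Hom(\RF M,\RF N[i])=\Ext^i(M,N)$.
\end{proof}

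\section{Extension groups of irreducible modules}\label{sec-irr}

We now determine $\RF(L_\la)$.

\begin{lemma}\label{lem-map}
The projection $P_\la\to M_\la$ factors in $D(\A_n)$ as
\[
P_\la\cong\RF(K_\la)\longrightarrow\RF(L_\la)\xrightarrow{\ \varphi\ }M_\la .
\]
\end{lemma}

\begin{proof}
Take a left resolution of $L_\la$ as above, but starting with $R_0=K_\la$. For $j\ge1$, all Kac factors $K_\ka$ of $R_j$ have $|\ka|<|\la|$. The obstruction to extending a map $\RF(R_{\le j-1})\to M_\la$ to $\RF(R_{\le j})$ lies in $\Hom(\RF(R_j)[j-1],M_\la)$. This group is zero, since $H^{|\ka|/2+1-j}M_\la(\ka)=0$ by \eqref{eq-pos}. The lemma follows from \eqref{eq-hocolim}.
\end{proof}

\begin{lemma}\label{lem-van}
If $\nu\not\le\la$, then $\Ext^*(K_\nu,L_\la)=0$.
\end{lemma}

\begin{proof}
This holds for $|\la|<|\nu|$ by \eqref{eq-kostant}. Lemma \ref{lem-F} gives $\Ext^*(K_\nu,K_\la)=0$, and the composition factors $L_\ka$ of the radical of $K_\la$ have $\ka<\la$. Now use induction on $|\la|$.
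\end{proof}

We can now prove the main result on irreducible modules. Lower indices on homology refer to the length of permutations.

\begin{theorem}\label{thm-simple}
We have $\RF(L_\la)\cong M_\la$ for every $\la\in\Lambda_n$. Consequently, for all $i$ and $\nu$,
\begin{align*}
\Ext^i(K_\nu,L_\la)&=\Hom_{\g_0}\big(V_\nu,H^i(\g_1,L_\la)\big)\cong H_{(|\la|-|\nu|)/2-i}\big(M_\la(\nu)\big),\\
\Ext^i(L_\la,L_\nu)&\cong\Hom_{D(\A_n)}(M_\la,M_\nu[i]),
\end{align*}
and the second isomorphism respects composition.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-ff}, it suffices to show that the map $\varphi$ of Lemma \ref{lem-map} is a quasi-isomorphism. We use induction on $n$. If $\nu_n>\la_n$, both sides are acyclic at $\nu$ by Lemma \ref{lem-van}.

To treat the other $\nu$, compute $\RF(K_\la)$ and $\RF(L_\la)$ using the resolutions $J=J^{[\la_n]}$ of Lemma \ref{lem-trunc}(3). By \eqref{eq-rec}, the limits defining $D^a$ are attained for $b\le\la_n$, and $D^a\RF=\RF D^a$ on the map $K_\la\to L_\la$. So we must show that $D^a\varphi$ is a quasi-isomorphism for $a=0,1$.

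By the inductive hypothesis and Theorem \ref{thm-ff}, the two filtrations \eqref{eq-filt}, and the maps between their terms, come from $D^b(\F_{n-1})$. Thus we have objects $Y_{\ge i}\to X_{\ge i}$ with successive cones $K_{\la^{(i)}}[-t_i]$ and $L_{\la^{(i)}}[-t_i]$ respectively, the latter occurring only for maximal $i$. The factorization in Lemma \ref{lem-map} becomes
\begin{equation}\label{eq-fact}
Y_{\ge1}=D^aK_\la\longrightarrow D^aL_\la\longrightarrow X:=X_{\ge1}.
\end{equation}
The modules $L_{\la^{(i)}}$ are pairwise non-isomorphic, so the connecting maps in the cohomology sequences for the $X_{\ge i}$ vanish. Therefore $H^*(X_{\ge i})\subset H^*(X)$, and the composition factors of $H^*(X)$ are the $L_{\la^{(i)}}$ with $i$ maximal and $\la_i\equiv a$, each occurring once.

Fix such an $i$. Lemma \ref{lem-comb}(3) gives $t_j\le t_i$ for $j>i$. So $Y_{\ge i+1}$ has no cohomology in degree $t_i+1$, and $H^{t_i}(Y_{\ge i})$ maps onto $K_{\la^{(i)}}$. Hence the composite
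\[
H^{t_i}(Y_{\ge i})\to H^{t_i}(X_{\ge i})\to L_{\la^{(i)}}
\]
is surjective. Thus every composition factor of $H^*(X)$ occurs in the image of $H^*(D^aK_\la)$, and by \eqref{eq-fact} the map $H^*(D^aL_\la)\to H^*(X)$ is surjective.

Summed over $a=0,1$, the source and the target have the same length by Theorem \ref{thm-ES}. So the map is bijective, and $D^a\varphi$ is a quasi-isomorphism.
\end{proof}

The second formula can be evaluated by a finite computation.

\begin{corollary}\label{cor-bar}
Let $I$ be the finite set of $\ka\le\la$ with $|\ka|\ge|\la|-n(n-1)-2r$. For $i<r$, the group $\Ext^i(L_\la,L_\nu)$ is the $i$-th cohomology of the finite dimensional bar complex
\[
\bigoplus_{\ka^0<\dots<\ka^p\text{ in }I}
\Hom\big(\A(\ka^0,\ka^1)\otimes\dots\otimes\A(\ka^{p-1},\ka^p)\otimes M_\la(\ka^p),\,M_\nu(\ka^0)\big)[-p].
\]
\end{corollary}

\begin{proof}
Let $I^+$ be the set of all $\ka$ satisfying the stated bound on $|\ka|$. Let $T$ be restriction to the objects in $I^+$, followed by derived induction. The bar complex computes $\RHom(TM_\la,M_\nu)$. We have $TP_\ka=P_\ka$ for $\ka\in I^+$, and $TP_\ka=0$ otherwise.

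Apply \eqref{eq-hocolim} to the Koszul resolution $R_j=\Ind_{\g_0+\g_1}^\g(S^j\g_{-1}\otimes L_\la)$. For $j\le r$, all Kac factors of $R_j$ lie in $I^+$. So the cone of $TM_\la\to M_\la$ is a homotopy colimit of extensions of modules $P_\ka[j]$ with $j>r$. By Theorem \ref{thm-simple}, it has no non-zero maps to $M_\nu[i]$ for $i\le r$.
\end{proof}

\section{Cohomology groups with coefficients in irreducible modules}\label{sec-coh}

For the trivial module, the bar resolution can be replaced by a much smaller one.

\subsection{A resolution of the trivial module}
Write $n=2m+e$ with $e\in\{0,1\}$. For a sequence $c$ of integers $0\le c_1\le\dots\le c_m$, put
\[
\ka(c)=\rho-(0^e,c_1,c_1,c_2,c_2,\dots,c_m,c_m)\in\Lambda_n .
\]
Let $p\le q$. Suppose that $c_p=\dots=c_q$, and that either $q=m$ or $c_q<c_{q+1}$. The \emph{move} $[p,q]:c\to c^+$ then adds $1$ to each of $c_p,\dots,c_q$. To it we attach the element of odd length
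\[
\Psi_{pq}=\psi_{e+2q-1}\psi_{e+2q-2}\cdots\psi_{e+2p-1}\in\A(\ka(c^+),\ka(c)).
\]
Let $Q$ be freely generated over $\A_n$ by elements $y_c\in Q(\ka(c))$ of degree $|\rho|/2-2|c|$, and put
\[
dy_{c^+}=\sum_{[p,q]:\,c\to c^+}\Psi_{pq}\,y_c .
\]

\begin{lemma}\label{lem-d2}
We have $d^2=0$ on $Q$.
\end{lemma}

\begin{proof}
The colours of the strands involved in $\Psi_{pq}$ alternate. Therefore
\[
d\Psi_{pq}=-\sum_{p\le s<q}\Psi_{s+1,q}\Psi_{ps}=\sum_{p\le s<q}\Psi_{ps}\Psi_{s+1,q}.
\]
In $d^2$, these terms cancel the contributions of the moves $[s+1,q]$ followed by $[p,s]$, starting from a sequence which is constant on $[p,q]$.

Any other two successive moves with disjoint intervals can be made in either order. Their contributions cancel, because the two elements $\Psi$ anticommute.

Suppose finally that a move $[p,q]$ is followed by a move $[p',q']$ which meets it. Then $p\le p'\le q\le q'$. The strand carried by the second move was crossed by the strand carried by the first, and now crosses it again. So the product is zero.
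\end{proof}

The only linear extension for $\rho$ is the identity. Write $\nu\unlhd\ka$ if $\ka-\nu\in(2\Z_{\ge0})^n$. Then $M_\rho(\nu)$ is $\C$ for $\nu\unlhd\rho$, and zero otherwise. For $s\in\Z$, we write $\la+s$ for the sequence $(\la_i+s)$.

\begin{lemma}\label{lem-Q}
The map $Q\to M_\rho$ which sends $y_0$ to the generator, and the other $y_c$ to zero, is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $n$, and fix $\nu$. If $n$ is even, filter $Q(\nu)$ by $s=c_1$ and call the subquotients $Q^s$. If $n$ is odd, put $s=0$ and $Q^0=Q(\nu)$. In both cases $\ka(c)_1=-s$ on $Q^s$. The remaining entries of $\ka(c)$, and the remaining moves, are those of rank $n-1$ translated by $-s-1$.

Filter $Q^s$ by the place $r=w(1)$ at which the first strand ends. By the inductive hypothesis, the $r$-th subquotient is acyclic unless
\begin{equation}\label{eq-cond}
\nu_r\le-s,\qquad \nu_r\equiv s\ (\mathrm{mod}\ 2),\qquad \nu^{(r)}\unlhd(-s-1,\dots,-s-n+1).
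\end{equation}
When \eqref{eq-cond} holds, its cohomology is spanned by $z_{s,r}=\psi_{r-1}\cdots\psi_1y_{(s,\dots,s)}$.

Since $\nu$ is strictly decreasing, the conditions \eqref{eq-cond} for $r=2u$ and for $r=2u+1\le n$ are equivalent. For reasons of parity, no other two of them hold together. Moreover $dz_{s,2u+1}$ has leading term $z_{s,2u}$, so these two classes cancel. There remain $z_{s,1}$, when $\nu\unlhd\rho-s$, and $z_{s,n}$, when $n$ is even and $\nu\unlhd\rho-s-1$. This settles the case of odd $n$.

For even $n$ and $s\ge1$, the element $dy_{(s,\dots,s)}$ has leading term $\Psi_{1m}y_{(s-1,\dots,s-1)}=z_{s-1,n}$ in $Q^{s-1}$. So $z_{s,1}$ cancels $z_{s-1,n}$, and only $z_{0,1}=y_0$ is left.
\end{proof}

\subsection{Main result on cohomology groups}
By Lemmas \ref{lem-d2} and \ref{lem-Q} and Theorem \ref{thm-simple}, $Q$ is a semifree resolution of $\RF(\C)$. Hence $\Ext^*(\C,L_\la)$ is the cohomology of $\Hom_{\A_n}(Q,M_\la)$. Evaluating homomorphisms on the generators $y_c$, we arrive at the following result.

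\begin{theorem}\label{thm-coh}
For $\la\in\Lambda_n$, let $\CC_\la=\bigoplus_cM_\la(\ka(c))$, with the differential
\[
\delta=d-\sum_{[p,q]}\Psi_{pq},
\]
where on the summand $c$ the sum is over the moves from $c$. Its basis consists of the pairs $(c,w)$ such that $w$ is a linear extension of the cup diagram of $\la$ and $\la_j-\ka(c)_{w(j)}\in2\Z_{\ge0}$ for all $j$. Give $(c,w)$ the degree
\[
\tfrac12(|\la|-|\rho|)+2|c|-\ell(w).
\]
Then $\CC_\la$ is finite dimensional in each degree, and for all $i$
\[
H^i(\pe_n,\mathfrak{gl}_n;L_\la)\cong H^i(\CC_\la).
\]
\end{theorem}

We turn to the ordinary cohomology. The dg algebra $\mathcal E=\End_{\A_n}(Q)$ acts on $\CC_\la$ from the right. It is augmented by its action on $Q(\rho)=\C y_0$. Put
\[
\overline H_\la=H^*\big(\CC_\la\otimes^{\mathbf L}_{\mathcal E}\C\big),
\]
and let $x_j$ denote an exterior generator of degree $j$.

\begin{corollary}\label{cor-CE}
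With $h=4\lceil n/2\rceil-3$, there are isomorphisms of graded vector spaces
\begin{align*}
H^*(\pe_n,L_\la)&\cong\Lambda(x_1,x_5,\dots,x_h)\otimes\overline H_\la,\\
H^*(\spe_n,L_\la)&\cong\Lambda(x_5,x_9,\dots,x_h)\otimes\bigoplus_{s\in\Z}\overline H_{\la+s}.
\end{align*}
If $\la\ne\rho$ and $i\le3$, then $H^i(\pe_n,L_\la)\cong H^i(\CC_\la)\oplus H^{i-1}(\CC_\la)$.
\end{corollary}

\begin{proof}
Regard $\g$ as a $\Z$-graded Lie algebra. Then $C^*(\g,M)$ is a $\g_0$-differential module with a connection, whose curvature is $BC$ up to sign. By the Chevalley--Koszul theorem (see \cite{AM} for the version for modules), $H^*(\g,M)$ is the cohomology of
\[
C^*(\g,\g_0;M)\otimes\Lambda(x_1,x_3,\dots,x_{2n-1}),\qquad x_{2k-1}\mapsto\tr(BC)^k .
\]
As $B$ is symmetric and $C$ is skew, $\tr(BC)^k=0$ for odd $k$. This splits off the exterior factor. It also gives the last assertion, because $H^0(\g,\g_0;L_\la)=0$ for $\la\ne\rho$.

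By classical invariant theory, $C^*(\g,\g_0;\C)$ is the polynomial ring on the elements $p_j=\tr(BC)^{2j}$, $1\le j\le m$, of degrees $4j$. The remaining Koszul complex computes $\Ext^*(Z,M)$, where $Z$ is the tensor product of suitably shifted cones of the maps $p_j:\C\to\C[4j]$. In particular $\Ext^*(Z,\C)=\C$. Since $\RF Z$ lies in the triangulated subcategory generated by $Q$,
\[
\RHom(\RF Z,M_\la)\cong\Hom_{\A_n}(Q,M_\la)\otimes^{\mathbf L}_{\mathcal E}\RHom(\RF Z,Q).
\]
The last factor is a dg $\mathcal E$-module with one dimensional cohomology. The ring $H^*(\mathcal E)=\C[p_1,\dots,p_m]$ is generated in degrees at least $4$, so all operations of its augmentation ideal on a minimal $A_\infty$-model of this module vanish by degree. The module is therefore quasi-isomorphic to the augmentation module. This proves the first formula.

The identity matrix spans a complement to the ideal $\spe_n$ and acts semisimply. Hence $H^*(\g,M)\cong H^*(\spe_n,M)_0\otimes\Lambda(x_1)$, where the subscript denotes its zero eigenspace. All its eigenvalues on $H^*(\spe_n,M)$ are multiples of $n$, and $L_\la\otimes\det^s=L_{\la+s}$. The second formula follows.
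\end{proof}

\begin{remark}
All the complexes in Theorems \ref{thm-simple} and \ref{thm-coh} are defined over $\Z$, and the matrix entries of their differentials are $0$ and $\pm1$.
\end{remark}

\appendix
\section{Cup diagrams}\label{app}

\begin{definition}
Let $\la\in\Lambda_n$. For $i=1,\dots,n$ in turn, join $\la_i$ by a cup to the least integer greater than $\la_i$ which is not yet the end of a cup. We write $i\prec j$ if cup $i$ is nested in cup $j$, and call $i$ \emph{maximal} if there is no such $j$.
\end{definition}

The following properties are immediate.
\begin{enumerate}
\item[(a)] If $i\prec j$, then $i<j$, and $k\prec j$ for all $i<k<j$.
\item[(b)] If $i<j$ and $i\not\prec j$, then cup $j$ lies entirely to the left of cup $i$.
\item[(c)] If $j$ covers $i$ for the order $\prec$, then $\la_i-\la_j$ is odd.
\item[(d)] If $i$ is maximal, the diagram of $\la^{(i)}$ is obtained by erasing cup $i$.
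\end{enumerate}

\begin{lemma}\label{lem-comb}
{\rm(1)} The $\psi_w$ with $w$ not a linear extension span a dg submodule of $P_\la$.

{\rm(2)} If $\psi_w\in\A(\nu,\la)$, where $w$ is a linear extension and $\nu\ne\la$, then $2\ell(w)<|\la|-|\nu|$.

{\rm(3)} If $i$ is maximal and $j>i$, then $\la_i-\la_j\ge2(j-i)$.
\end{lemma}

\begin{proof}
(1) Left multiplication only adds inversions, so the span is a submodule. For stability under $d$, let $w=u\cdot(i\,j)$ cover a linear extension $u$, with $i<j$ and $\la_i\equiv\la_j$. We must show that $w$ is a linear extension.

The covering condition says that $u(i)<u(j)$, and that no $k$ has both $i<k<j$ and $u(i)<u(k)<u(j)$. If $i\prec j$, then by (c) there is a $k$ with $i\prec k\prec j$, which violates this condition. So $i\not\prec j$.

Any other relation destroyed by $w$ has the form $i\prec k$ or $k\prec j$, with $u(i)<u(k)<u(j)$. In the first case $k>j$, so $j\prec k$ by (a), contradicting $u(k)<u(j)$. In the second case $k<i$, so $i\prec j$ by (a), which was excluded.

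(2) Let $J_i=\{j>i:w(j)<w(i)\}$, so that $\ell(w)=\sum_i|J_i|$. By (b), the cups in $J_i$ lie entirely to the left of $\la_i$. If $J_i$ is non-empty with largest element $j$, then
\[
\nu_{w(i)}<\nu_{w(j)}\le\la_j\le\la_i-2|J_i| .
\]
If $J_i$ is empty, we have $\nu_{w(i)}\le\la_i$. Summing over $i$ proves (2) for $w\ne1$, and the case $w=1$ is clear.

(3) By (b), the cups $i+1,\dots,j$ have their $2(j-i)$ ends in the interval $[\la_j,\la_i-1]$.
\end{proof}

We illustrate Theorem \ref{thm-coh} by two examples.

\begin{example}
Let $n=2$, so that $\ka(c)=(-c,-1-c)$. If $\la_1-\la_2$ is even, then $\CC_\la=0$.

If $\la=(t,t-1)$, then $w=1$ and $\delta=0$. The cohomology is $\C$ in the degrees $t+2c$, where $c\ge\max(0,-t)$ and $c\equiv t\pmod2$, and zero in the other degrees.

If $\la_1-\la_2\ge3$ is odd, then $\delta$ pairs $(c,1)$ with $(c+1,s_1)$, and only $(0,s_1)$ can survive. The cohomology is $\C$ in degree $(|\la|-1)/2$ if $\la_2$ is even and non-negative, and it vanishes otherwise.
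\end{example}

\begin{example}\label{ex6}
Let $n=6$ and $\la=(3,0,-3,-4,-5,-6)$. The highest weight is $(3,1,-1,-1,-1,-1)$. The cups are
\[
(3,4),\quad(0,1),\quad(-3,-2),\quad(-4,-1),\quad(-5,2),\quad(-6,5),
\]
so the order is generated by $1\prec6$, $2\prec5$ and $3\prec4\prec5\prec6$. The pair $(c,w)$ has degree $2|c|-\ell(w)$, which exceeds $|c|$ by Lemma \ref{lem-comb}(2). Since $w(6)=6$, the entry $c_3$ is odd.

If $w(3)\le2$, then $c_1\ge2$, so $|c|\ge7$ and the degree is at least $8$. Otherwise $w$ is $1$ or $s_1$, the entry $c_2$ is odd, and $c_1$ is odd for $w=1$ and even for $w=s_1$. The basis vectors of degree at most $7$ are therefore
\[
((0,1,1),s_1),\qquad((1,1,1),1),\qquad((0,1,3),s_1),
\]
of degrees $3$, $6$ and $7$. As $\delta$ never decreases an entry of $c$, we get
\[
H^3(\pe_6,\mathfrak{gl}_6;L_\la)\cong H^6(\pe_6,\mathfrak{gl}_6;L_\la)\cong\C .
\]
Thus an irreducible module can have relative cohomology in degrees of both parities, which does not happen for $\mathfrak{gl}_{m|n}$ \cite{Br}.
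\end{example}

\end{document}
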